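\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[centering]{geometry}
\usepackage{hyperref}
\usepackage[most]{tcolorbox}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[On the structure of marginals: a short proof]{On the structure of marginals in high dimensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an $N\times d$ standard gaussian matrix and let $A\subset S^{d-1}$. Bartl and Mendelson proved that the increasing rearrangements $(\Gamma x)^\sharp$, $x\in A$, are uniformly close to the vector $q$ of normal quantiles. They also proved the analogous statement for every class of functions whose empirical $L_2$ distances are controlled from above by the true ones. We give a short proof of both results, based on the Sudakov--Fernique inequality and gaussian concentration. Their additive term $\log^2N$ is replaced by $\sqrt{\log N}$ in the general case, which is optimal. In the gaussian case the logarithm disappears: with high probability,
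\[
\sup_{x\in A}\frac1N\sum_{i=1}^N\big|(\Gamma x)^\sharp_i-q_i\big|\le c\,\frac{\E\sup_{x\in A}\inr{G,x}+1}{\sqrt N},
\]
where $G$ is the standard gaussian vector in $\R^d$.
\end{abstract}

\maketitle

\section{Introduction}

This note is about how well one random sample reproduces the distributions of many functions at once. Let $\F\subset L_2(\mu)$ and let $\sigma=(X_1,\dots,X_N)$ be an i.i.d.\ sample from $\mu$. The sample turns each $f\in\F$ into a vector
\[
P_\sigma f=\big(f(X_1),\dots,f(X_N)\big)\in\R^N .
\]
If the coordinates of that vector are put in increasing order, one expects to see the quantiles of $f$. The task is to bound the error uniformly in $\F$, for a fixed sample size.

Bartl and Mendelson \cite{BM} did so under a weak, one-sided assumption, which allows heavy tails and asks for no regularity of the distributions involved. Our purpose is to give a short proof of their theorem. The general statement is in Section \ref{sec:statement}, and we begin with the gaussian one.

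Write $v^\sharp$ for the nondecreasing rearrangement of $v\in\R^N$, and let $q_i$ be the $\frac{i}{N+1}$-quantile of the standard normal law. Let $G$ be the standard gaussian vector in $\R^d$, and let the rows of the matrix $\Gamma$ be $N$ independent copies of $G$.

\begin{tcolorbox}
\begin{theorem}\label{thm:gauss}
For suitable absolute constants $c_1,c_2>0$, if $A\subset S^{d-1}$ and
\[
\Delta N\ge c_1\max\Big\{\big(\E\sup_{x\in A}\inr{G,x}\big)^2,\,1\Big\},
\]
then with probability at least $1-\exp(-c_2\Delta N)$,
\[
\sup_{x\in A}\frac1N\sum_{i=1}^N\big|(\Gamma x)^\sharp_i-q_i\big|\le\sqrt\Delta .
\]
\end{theorem}
\end{tcolorbox}

This is \cite[Theorem 1.2]{BM} with $1$ in place of $\log^4N$. It matches the lower bounds of \cite[Lemma 4.2]{BM} up to absolute constants. For earlier results in this direction, see \cite{BMgauss,BMwass} and the discussion in \cite{BM}.

The proof in \cite{BM} runs a generic chaining argument on distribution functions. It starts from the majorizing measures theorem and truncates every link of every chain at its own level. The resulting increments are controlled by the moment version of the Efron--Stein inequality \cite{BBLM} and by Lata{\l}a's estimate for sums of independent variables \cite{Lat}. None of these is needed here, and there is no chaining in $\F$. Instead, we view the error as the supremum of an ordinary empirical process, indexed by the compositions $\varphi\circ f$ with $\varphi$ Lipschitz, and prove two lemmas. Lemma \ref{lem:contraction} bounds the gaussian width of this class on a fixed sample. Lemma \ref{lem:symm} turns a bound on the width that holds on some event into a subgaussian deviation estimate on that event.

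The work closest to our argument is that of Boedihardjo \cite{Boe}. For linear functionals on a Banach space, \cite[Theorem 1.2]{Boe} bounds the \emph{expectation} of the largest Wasserstein error in terms of the empirical gaussian width and $\sqrt{\log N}$ times the empirical radius. Lemma \ref{lem:contraction} is in essence the main lemma of \cite[Section 2]{Boe}. The use of a weighted supremum norm on Lipschitz functions comes from there, and the improved logarithms are owed to it. That lemma is proved in \cite{Boe} through the majorizing measures theorem (as is a related chain rule of Maurer \cite{Mau}), whereas we prove it by a direct gaussian comparison. An estimate in expectation does not suffice for the general theorem, whose hypothesis says nothing about samples outside a given event. Lemma \ref{lem:symm} is what closes that gap.

\section{The general estimate}\label{sec:statement}

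Let $X,X_1,\dots,X_N$ be independent, with law $\mu$ on $\Omega$, and let $\F\subset L_2(\mu)$. For $f\in\F$, denote by $F_f$ the distribution function of $f(X)$ and by $F_{N,f}$ the empirical distribution function of $f(X_1),\dots,f(X_N)$. We compare the two in the Wasserstein distance
\[
\W_1(F_1,F_2)=\int_\R|F_1(t)-F_2(t)|\,dt .
\]
Let $(G_f)_{f\in\F}$ be the centred gaussian process with the same covariance as $(f(X))_{f\in\F}$, and put
\[
d_\F=\sup_{f\in\F}\|f\|_{L_2},\qquad \|f\|_{L_2(\P_N)}=\frac{\|P_\sigma f\|_2}{\sqrt N}.
\]
We take $0<d_\F<\infty$. The following hypothesis is \cite[Assumption 2.1]{BM}.

\begin{assumption}\label{ass}
The numbers $B\ge1$ and $\theta>\E\sup_{f\in\F}G_f$ and the event $\Omega_0\subset\Omega^N$ are such that, whenever $\sigma\in\Omega_0$ and $f,h\in\F\cup\{0\}$,
\[
\|f-h\|_{L_2(\P_N)}\le B\|f-h\|_{L_2}+\frac{\theta}{\sqrt N}.
\]
\end{assumption}

It is verified in \cite{BM} for subgaussian classes and for several heavy-tailed ones.

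\begin{tcolorbox}
\begin{theorem}\label{thm:W}
For suitable absolute constants $c_1,c_2>0$, if Assumption \ref{ass} holds and
\begin{equation}\label{eq:Delta}
\Delta N\ge c_1B^2\max\Big\{\frac{\theta^2}{d_\F^2},\,\log(eN)\Big\},
\end{equation}
then with probability at least $1-\exp(-c_2\Delta N/B^2)-\P(\Omega_0^c)$,
\[
\sup_{f\in\F}\W_1(F_{N,f},F_f)\le d_\F\sqrt\Delta .
\]
\end{theorem}
\end{tcolorbox}

To express this in terms of coordinates, let $q_i(f)$ be an $\frac{i}{N+1}$-quantile of $f(X)$, that is, any number with $F_f(q_i(f)-)\le\frac{i}{N+1}\le F_f(q_i(f))$.

\begin{tcolorbox}
\begin{theorem}\label{thm:structure}
For suitable absolute constants $c_1,c_2>0$, if Assumption \ref{ass} and \eqref{eq:Delta} hold, then with probability at least $1-\exp(-c_2\Delta N/B^2)-\P(\Omega_0^c)$,
\[
\sup_{f\in\F}\frac1N\sum_{i=1}^N\big|(P_\sigma f)^\sharp_i-q_i(f)\big|\le d_\F\sqrt\Delta .
\]
\end{theorem}
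\end{tcolorbox}

\begin{remark}
These statements contain Theorems 2.2 and 2.6 of \cite{BM}, which have $\log^4N$ in place of $\log(eN)$ and $B^4$ in place of $B^2$. Indeed, $\log(eN)\le8\log^4N$ for $N\ge2$. (For $N=1$ the logarithm in \cite{BM} has to be read as $\log(eN)$.) The functions in $\F$ need not be centred.
\end{remark}

\begin{remark}
We treat measurability as in \cite{BM} and regard $\F$ as countable. Suprema over Lipschitz functions, or over subsets of a Euclidean space, may be restricted to countable dense subsets. The letters $c,c',c_0,\dots$ denote positive absolute constants.
\end{remark}

In this generality the logarithm in \eqref{eq:Delta} is needed, already for a single function.

\begin{lemma}\label{lem:optimal}
There are mean-zero functions $f=f_N$ with $\|f\|_{L_2}=1$ for which the probability that $\W_1(F_{N,f},F_f)\ge c\sqrt{\log(N)/N}$ tends to $1$ as $N\to\infty$.
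\end{lemma}

By Markov's inequality, the class $\{f\}$ satisfies Assumption \ref{ass} with $B=2$, $\theta=1$ and $\P(\Omega_0^c)\le\frac14$. Hence $\log(eN)$ cannot be replaced by $o(\log N)$ in Theorem \ref{thm:W}.

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:W}. The remaining statements are proved in Section \ref{sec:rest}.

\section{Proof of Theorem \ref{thm:W}}\label{sec:proof}

Let $\cL$ be the set of $1$-Lipschitz functions $\varphi\colon\R\to\R$ with $\varphi(0)=0$. Kantorovich--Rubinstein duality (see \cite{Vil}) states that
\begin{equation}\label{eq:dual}
\W_1(F_{N,f},F_f)=\sup_{\varphi\in\cL}\Big(\frac1N\sum_{i=1}^N\varphi(f(X_i))-\E\varphi(f(X))\Big).
\end{equation}
We write $g$ for a standard gaussian vector in $\R^N$, independent of everything else, $B_2^N$ for the Euclidean unit ball, and $w(V)=\E_g\sup_{v\in V}\inr{g,v}$ for the gaussian width of $V\subset\R^N$. Two classical facts will be used.

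\smallskip
\noindent\emph{The Sudakov--Fernique inequality} \cite[Theorem 7.2.11]{Ver}. If $(Y_t)_{t\in T}$ and $(Y'_t)_{t\in T}$ are centred gaussian processes and $\|Y_s-Y_t\|_{L_2}\le\|Y'_s-Y'_t\|_{L_2}$ for all $s,t\in T$, then $\E\sup_tY_t\le\E\sup_tY'_t$.

\smallskip
\noindent\emph{Gaussian concentration} \cite[Theorem 5.5]{BLM}. If $\Phi\colon\R^N\to\R$ is $L$-Lipschitz and $\lambda>0$, then
\begin{equation}\label{eq:conc}
\E e^{\lambda\Phi(g)}\le\exp\big(\lambda\,\E\Phi(g)+\lambda^2L^2/2\big).
\end{equation}

\subsection{Contraction by all Lipschitz functions at once}

For $v\in\R^N$ put $\varphi(v)=(\varphi(v_i))_{i=1}^N$, and for $V\subset\R^N$ put $\cL V=\{\varphi(v):\varphi\in\cL,\ v\in V\}$.

\begin{lemma}\label{lem:contraction}
For every bounded $V\subset\R^N$ and $2<p\le4$,
\[
w(\cL V)\le\sqrt2\,w(V)+\frac{c\,N^{1/2-1/p}}{\sqrt{p-2}}\,\sup_{v\in V}\|v\|_p .
\]
In particular,
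\begin{equation}\label{eq:contraction}
w(\cL V)\le\sqrt2\,w(V)+c'\sqrt{\log(eN)}\,\sup_{v\in V}\|v\|_2 .
\end{equation}
\end{lemma}

The idea is to let one auxiliary gaussian process, which does not depend on $V$ or $N$, account for the freedom in choosing $\varphi$.

\begin{lemma}\label{lem:process}
For every $0<\delta\le1$ there is a centred gaussian process $(H_\varphi)_{\varphi\in\cL}$ such that $\E\sup_{\varphi}H_\varphi\le10/\sqrt\delta$ and, for all $\varphi,\psi\in\cL$ and $t\in\R$,
\[
|\varphi(t)-\psi(t)|\le6\,(1+|t|)^{1+\delta}\,\|H_\varphi-H_\psi\|_{L_2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:contraction}]
Since $\cL(aV)=a\,\cL V$ for $a>0$, we may assume that $\sup_{v\in V}\|v\|_p=N^{1/p}$. Then $\sum_i(1+|v_i|)^p\le2^pN\le16N$ for $v\in V$. Take $H$ from Lemma \ref{lem:process} with $2+2\delta=p$, independent of $g$. For $v,v'\in V$ and $\varphi,\psi\in\cL$,
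\begin{align*}
\|\varphi(v)-\psi(v')\|_2&\le\|\varphi(v)-\varphi(v')\|_2+\|\varphi(v')-\psi(v')\|_2\\
&\le\|v-v'\|_2+24\sqrt N\,\|H_\varphi-H_\psi\|_{L_2}.
\end{align*}
As $(a+b)^2\le2a^2+2b^2$, the increments of the process $\inr{g,\varphi(v)}$ on $V\times\cL$ are dominated in $L_2$ by those of $\sqrt2\,\big(\inr{g,v}+24\sqrt N H_\varphi\big)$. The Sudakov--Fernique inequality gives
\[
w(\cL V)\le\sqrt2\,w(V)+480\sqrt{N/(p-2)},
\]
which is the first claim. For \eqref{eq:contraction} take $p=2+1/\log(eN)$, and note that $N^{1/2-1/p}\le e^{1/4}$ and $\|v\|_p\le\|v\|_2$.
\end{proof}

To build $H$ we change variables so that $\R$ becomes a bounded interval, and then use the Kolmogorov--Tikhomirov encoding of Lipschitz functions \cite{KT}. Attaching independent gaussians to the codes is a standard device, and amounts to Dudley's entropy bound for $\cL$.

\begin{proof}[Proof of Lemma \ref{lem:process}]
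Let $\omega(t)=(1+|t|)^{1+\delta}$. The map $\tau(t)=\int_0^tds/\omega(s)$ is a $C^1$ diffeomorphism of $\R$ onto $I=(-1/\delta,1/\delta)$. For $\varphi\in\cL$ define $\tilde\varphi\colon I\to[-1,1]$ by
\[
\tilde\varphi(\tau(t))=\varphi(t)/\omega(t).
\]
This function is locally Lipschitz and vanishes at $0$. In fact it is $3$-Lipschitz, because for almost every $t$,
\[
|\tilde\varphi\,'(\tau(t))|=\Big|\varphi'(t)-\varphi(t)\frac{\omega'(t)}{\omega(t)}\Big|\le1+\frac{(1+\delta)|t|}{1+|t|}\le3 .
\]

For $k\ge1$ let $I_k=I\cap\frac{2^{-k}}{3}\mathbb Z$, and encode $\varphi$ by the integer vector
\[
\pi_k\varphi=\big(\lfloor2^k\tilde\varphi(s)\rfloor\big)_{s\in I_k}.
\]
The entry at $s=0$ is $0$, neighbouring entries differ by at most $1$, and $I_k$ has at most $6\cdot2^k/\delta$ nonzero points. So the number of codes at level $k$ is at most $3^{6\cdot2^k/\delta}\le\exp(7\cdot2^k/\delta)$. Moreover, every point of $I$ is within $2^{-k}/3$ of $I_k$, and therefore
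\begin{equation}\label{eq:code}
\pi_k\varphi=\pi_k\psi\quad\Longrightarrow\quad\|\tilde\varphi-\tilde\psi\|_\infty\le3\cdot2^{-k}.
\end{equation}

Take independent standard gaussians $\xi_{k,a}$, one for each level $k$ and each code $a$ at that level, and set
\[
H_\varphi=\sum_{k\ge1}2^{-k}\xi_{k,\pi_k\varphi}.
\]
The expected maximum of $n$ standard gaussians is at most $\sqrt{2\log n}$, so
\[
\E\sup_\varphi H_\varphi\le\sum_{k\ge1}2^{-k}\sqrt{14\cdot2^k/\delta}\le10/\sqrt\delta .
\]
Finally, let $\rho=\|\tilde\varphi-\tilde\psi\|_\infty\le2$. If $\rho>0$, choose $k\ge1$ with $3\cdot2^{-k}<\rho\le6\cdot2^{-k}$. By \eqref{eq:code} the two codes at level $k$ differ, and since the levels are independent, $\|H_\varphi-H_\psi\|_{L_2}\ge2^{-k}\ge\rho/6$. It remains to note that $|\varphi(t)-\psi(t)|\le\rho\,\omega(t)$.
\end{proof}

\subsection{Symmetrization on an event}

For $h\in L_2(\mu)$ put
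\[
Z_h(\sigma)=\frac1{\sqrt N}\sum_{i=1}^N\big(h(X_i)-\E h(X)\big).
\]

\begin{lemma}\label{lem:symm}
Let $r,m>0$, let $\cH$ be a countable class with $\sup_{h\in\cH}\|h\|_{L_2}\le r$, and let $\Omega_0\subset\Omega^N$ be an event on which
\[
\sup_{h\in\cH}\|h\|_{L_2(\P_N)}\le r\qquad\text{and}\qquad w(P_\sigma\cH)\le m\sqrt N .
\]
Then for every $u>0$,
\[
\P\Big(\Omega_0\cap\Big\{\sup_{h\in\cH}Z_h>3m+9ru\Big\}\Big)\le e^{-u^2}.
\]
\end{lemma}

The usual symmetrization in probability would lose a multiple of $\P(\Omega_0^c)$. To avoid that, we keep both the sample and its independent copy inside the event whose probability is being estimated. Step 1 below is a self-normalized inequality of the kind found in \cite{BT,Del}. For a related use of symmetrization with unbounded classes, see \cite{Pan}.

\begin{proof}
Put $t=3m+9ru$ and $\lambda=u/r$. Let $\Omega_1=\Omega_0\cap\{\sup_hZ_h>t\}$ and $\alpha=\P(\Omega_1)$.

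\smallskip
\noindent\emph{Step 1 (a single function).}
For every real $y$,
\[
e^{y-y^2}\le\frac1{1-y+y^2}\le1+y+y^2,
\]
because $e^{z}\ge1+z$ and $(1-y+y^2)(1+y+y^2)=1+y^2+y^4$. Hence $\E e^{Y-Y^2}\le e^{\E Y+\E Y^2}$ for every $Y\in L_2$. Apply this to the independent variables $\lambda h(X_i)/\sqrt N$ and multiply:
\[
\E\exp\big(\lambda Z_h-\lambda^2\|h\|^2_{L_2(\P_N)}\big)\le\exp\big(\lambda^2\|h\|_{L_2}^2\big).
\]
It follows that $\E 1_{\Omega_1}e^{\lambda Z_h}\le e^{2u^2}$ for $h\in\cH$, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:single}
\E 1_{\Omega_1}e^{-\lambda Z_h}\ge\alpha^2e^{-2u^2}.
\end{equation}

\smallskip
\noindent\emph{Step 2 (an independent copy).}
Let $\sigma'=(X_i')_{i=1}^N$ be an independent copy of $\sigma$, and set $D=\sup_{h\in\cH}\big(Z_h(\sigma)-Z_h(\sigma')\big)$. For each $\sigma\in\Omega_1$ there is $h\in\cH$ with $Z_h(\sigma)>t$, and then $D\ge t-Z_h(\sigma')$ for all $\sigma'$. Integrate first in $\sigma'$, using \eqref{eq:single}, and then in $\sigma$:
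\begin{equation}\label{eq:lower}
\E 1_{\Omega_1\times\Omega_1}e^{\lambda D}\ge\alpha^3\exp(\lambda t-2u^2).
\end{equation}

\smallskip
\noindent\emph{Step 3 (random signs).}
Define
\[
U=\Big\{\frac{P_\sigma h-P_{\sigma'}h}{\sqrt N}:h\in\cH\Big\},\qquad\Phi(a)=\sup_{z\in U}\inr{a,z},
\]
so that $D=\Phi(1,\dots,1)$. Let $S$ be the set of pairs $(\sigma,\sigma')$ for which $U\subset2rB_2^N$ and $w(U)\le2m$. By hypothesis, $S\supset\Omega_0\times\Omega_0$. Exchanging $X_i$ with $X_i'$ preserves the law of the pair and reflects $U$ in the $i$-th coordinate, so it preserves $S$ as well. Thus, for a uniform vector of signs $\varepsilon\in\{-1,1\}^N$,
\[
\E 1_Se^{\lambda D}=\E 1_S\,\E_\varepsilon e^{\lambda\Phi(\varepsilon)}.
\]
On $S$ the function $\Phi$ is convex, positively homogeneous and $2r$-Lipschitz. Realize $\varepsilon$ as the vector of signs of $g$, so that $\varepsilon=\sqrt{\pi/2}\,\E[g\mid\varepsilon]$. By Jensen's inequality and \eqref{eq:conc},
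\[
\E_\varepsilon e^{\lambda\Phi(\varepsilon)}\le\E_ge^{\lambda\sqrt{\pi/2}\,\Phi(g)}\le\exp\big(\sqrt{2\pi}\,\lambda m+\pi u^2\big)\le\exp(3\lambda m+4u^2).
\]
Comparing with \eqref{eq:lower} gives $\alpha^3\le\exp(3\lambda m+6u^2-\lambda t)=e^{-3u^2}$.
\end{proof}

\subsection{Combining the estimates}

Assumption \ref{ass} gives the required bound on the width. As in \cite{BM}, we pass to a separated subset of $\F$, on which the additive error can be absorbed.

\begin{lemma}\label{lem:width}
Under Assumption \ref{ass}, $w(P_\sigma\F)\le(B+1)(2\theta+d_\F)\sqrt N$ for every $\sigma\in\Omega_0$.
\end{lemma}

\begin{proof}
Let $\F'$ be a maximal subset of $\F$ whose distinct elements are at $L_2$ distance at least $\theta/\sqrt N$. For $f,h\in\F'$, the assumption yields
\[
\|P_\sigma f-P_\sigma h\|_2\le(B+1)\sqrt N\,\|f-h\|_{L_2}.
\]
If $\xi$ is a standard gaussian independent of $(G_f)$, the increments of the process $G_f+\xi\,\E f(X)$ have $L_2$ norm $\|f-h\|_{L_2}$, and its expected supremum is at most $\theta+d_\F$. By the Sudakov--Fernique inequality, $w(P_\sigma\F')\le(B+1)(\theta+d_\F)\sqrt N$.

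By maximality, every $f\in\F$ is within $\theta/\sqrt N$ of $\F'$ in $L_2$. Using the assumption again, $P_\sigma\F\subset P_\sigma\F'+(B+1)\theta B_2^N$. The claim follows since $w(B_2^N)\le\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
We show that for every $u>0$, with probability at least $1-e^{-u^2}-\P(\Omega_0^c)$,
\begin{equation}\label{eq:final}
\sup_{f\in\F}\W_1(F_{N,f},F_f)\le\frac{c_0B}{\sqrt N}\Big(\theta+d_\F\sqrt{\log(eN)}+d_\F u\Big).
\end{equation}
The theorem follows by taking $u=\sqrt{\Delta N}/(3c_0B)$ and $c_1=1/c_2=9c_0^2$.

On $\Omega_0$ we have $\|f\|_{L_2(\P_N)}\le Bd_\F+\theta/\sqrt N$ for all $f\in\F$. If $\theta>d_\F\sqrt N$, then \eqref{eq:final} holds on all of $\Omega_0$, because by \eqref{eq:dual},
\[
\W_1(F_{N,f},F_f)\le\|f\|_{L_2(\P_N)}+\|f\|_{L_2}\le3B\theta/\sqrt N .
\]

Otherwise, let $r=2Bd_\F$ and $\cH=\{\varphi\circ f:\varphi\in\cL,\ f\in\F\}$. Since $|\varphi\circ f|\le|f|$, every $h\in\cH$ satisfies $\|h\|_{L_2}\le r$ and, on $\Omega_0$, $\|h\|_{L_2(\P_N)}\le r$. Also $P_\sigma\cH=\cL(P_\sigma\F)$, so \eqref{eq:contraction} and Lemma \ref{lem:width} show that on $\Omega_0$,
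\[
w(P_\sigma\cH)\le m\sqrt N\qquad\text{for}\quad m=cB\big(\theta+d_\F\sqrt{\log(eN)}\big).
\]
By \eqref{eq:dual}, $\sup_{h\in\cH}Z_h=\sqrt N\sup_{f\in\F}\W_1(F_{N,f},F_f)$, and \eqref{eq:final} follows from Lemma \ref{lem:symm}.
\end{proof}

\section{Proofs of Theorems \ref{thm:gauss} and \ref{thm:structure}, and optimality}\label{sec:rest}

The passage from $\W_1$ to quantiles is deterministic. The next lemma is a variant of \cite[Lemma 4.1]{BM}.

\begin{lemma}\label{lem:quantile}
For every $f\in L_2(\mu)$ and every sample $\sigma$,
\[
\Big|\W_1(F_{N,f},F_f)-\frac1N\sum_{i=1}^N\big|(P_\sigma f)^\sharp_i-q_i(f)\big|\Big|\le\frac{4\|f\|_{L_2}}{\sqrt N}.
\]
\end{lemma}

\begin{proof}
Let $\bar F$ be the empirical distribution function of $q_1(f)\le\dots\le q_N(f)$. For fixed $t$, the nonzero differences $1_{\{(P_\sigma f)^\sharp_i\le t\}}-1_{\{q_i(f)\le t\}}$ all have the same sign. Integrating in $t$ shows that the average in the statement equals $\W_1(F_{N,f},\bar F)$. By the triangle inequality, it suffices to bound $\W_1(\bar F,F_f)$.

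If $\bar F(t)=k/N$, then both $\bar F(t)$ and $F_f(t)$ lie in $[\frac{k}{N+1},\frac{k+1}{N+1}]$. Considering the cases $k=0$, $k=N$ and $0<k<N$, and then using Markov's inequality,
\[
|\bar F(t)-F_f(t)|\le\min\Big\{\frac1{N+1},\,F_f(t),\,1-F_f(t)\Big\}\le\min\Big\{\frac1N,\,\frac{\|f\|_{L_2}^2}{t^2}\Big\}.
\]
The integral of the right-hand side over $\R$ is $4\|f\|_{L_2}/\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Lemma \ref{lem:quantile}, \eqref{eq:final} remains true with the quantile error on the left and $c_0+4$ in place of $c_0$. Choose $u$, $c_1$ and $c_2$ as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Write $w(A)=\E\sup_{x\in A}\inr{G,x}$. Let $\F=\{\inr{\cdot,x}:x\in A\}$, so that $P_\sigma\F=\Gamma A$, and set $\Psi(\Gamma)=\sup_{f\in\F}\W_1(F_{N,f},F_f)$. By \eqref{eq:dual}, the standard symmetrization inequality (Step 3 above, with no event to keep track of) and Lemma \ref{lem:contraction} with $p=4$,
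\[
\E\Psi\le\frac{\sqrt{2\pi}}{N}\,\E\,w\big(\cL(\Gamma A)\big)\le\frac cN\Big(\E\,w(\Gamma A)+N^{1/4}\,\E\sup_{x\in A}\|\Gamma x\|_4\Big).
\]
Conditioning on $g$ gives $\E\,w(\Gamma A)=\E\|g\|_2\cdot w(A)\le\sqrt N\,w(A)$.

The second term is handled by Chevet's argument. For $x\in A$ and $\|y\|_{4/3}\le1$, both vectors lie in Euclidean unit balls, so
\[
\|\inr{\Gamma x,y}-\inr{\Gamma x',y'}\|_{L_2}\le\|x-x'\|_2+\|y-y'\|_2
\]
for any two such pairs. The Sudakov--Fernique comparison with $\sqrt2\,(\inr{G,x}+\inr{g,y})$ yields
\[
\E\sup_{x\in A}\|\Gamma x\|_4\le\sqrt2\,\big(w(A)+\E\|g\|_4\big)\le\sqrt2\,\big(w(A)+(3N)^{1/4}\big).
\]
Hence $\E\Psi\le c'(w(A)+1)/\sqrt N$.

By \eqref{eq:dual}, $\Psi$ is $N^{-1/2}$-Lipschitz with respect to the Hilbert--Schmidt norm. Thus \eqref{eq:conc}, applied in $\R^{Nd}$, shows that $\Psi\le\E\Psi+u/\sqrt N$ with probability at least $1-e^{-u^2/2}$. Take $u=\frac12\sqrt{\Delta N}$ and apply Lemma \ref{lem:quantile}.
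\end{proof}

We finish with the lower bound. It reflects the familiar fact that a second moment does not control $\int\sqrt{F(1-F)}\,dt$, the quantity that governs $\E\W_1$ on the line (see \cite{BL}).

\begin{proof}[Proof of Lemma \ref{lem:optimal}]
Let $N\ge8$ and $n=\lfloor\log_8N\rfloor$. For $1\le k\le n$, let $f$ take each of the values $\pm2^k$ with probability $4^{-k}/(2n)$, and let $f=0$ otherwise. Then $\E f=0$ and $\E f^2=1$.

For $t\in[2^{k-1},2^k)$, the number of indices $i$ with $f(X_i)>t$ is binomial. Its parameter $p_k$ satisfies $1/N\le4^{-k}/(2n)\le p_k\le1/6$. Its variance $s^2=Np_k(1-p_k)$ is therefore at least $1/2$, and its fourth central moment is at most $3s^4+s^2\le5s^4$. By H\"older's inequality,
\[
\E|F_{N,f}(t)-F_f(t)|\ge\frac{s}{\sqrt5\,N}\ge\frac{c\,2^{-k}}{\sqrt{nN}}.
\]
Integrating over these $n$ intervals gives $\E\W_1(F_{N,f},F_f)\ge\frac c2\sqrt{n/N}$.

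Replacing $X_i$ by $X_i'$ changes $\W_1(F_{N,f},F_f)$ by at most $|f(X_i)-f(X_i')|/N$. By the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, its variance is at most $1/N$, and Chebyshev's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMgauss}
D.~Bartl and S.~Mendelson.
\newblock Empirical approximation of the gaussian distribution in $\mathbb{R}^d$.
\newblock {\em Advances in Mathematics}, 460:110041, 2025.

\bibitem{BMwass}
D.~Bartl and S.~Mendelson.
\newblock Structure preservation via the Wasserstein distance.
\newblock {\em Journal of Functional Analysis}, 288:110810, 2025.

\bibitem{BM}
D.~Bartl and S.~Mendelson.
\newblock On the structure of marginals in high dimensions.
\newblock arXiv:2603.17291, 2026.

\bibitem{BT}
B.~Bercu and A.~Touati.
\newblock Exponential inequalities for self-normalized martingales with applications.
\newblock {\em Annals of Applied Probability}, 18(5):1848--1869, 2008.

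\bibitem{BL}
S.~Bobkov and M.~Ledoux.
\newblock One-dimensional empirical measures, order statistics, and Kantorovich transport distances.
\newblock {\em Memoirs of the American Mathematical Society}, 261(1259), 2019.

\bibitem{Boe}
M.~T. Boedihardjo.
\newblock Sharp bounds for max-sliced Wasserstein distances.
\newblock {\em Foundations of Computational Mathematics}, 2025. Numbering as in arXiv:2403.00666.

\bibitem{BBLM}
S.~Boucheron, O.~Bousquet, G.~Lugosi, and P.~Massart.
\newblock Moment inequalities for functions of independent random variables.
\newblock {\em Annals of Probability}, 33(2):514--560, 2005.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\newblock {\em Concentration inequalities: A nonasymptotic theory of independence}.
\newblock Oxford University Press, 2013.

\bibitem{Del}
B.~Delyon.
\newblock Exponential inequalities for sums of weakly dependent variables.
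\newblock {\em Electronic Journal of Probability}, 14:752--779, 2009.

\bibitem{KT}
A.~N. Kolmogorov and V.~M. Tikhomirov.
\newblock $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces.
\newblock {\em Uspekhi Matematicheskikh Nauk}, 14(2):3--86, 1959.

\bibitem{Lat}
R.~Lata{\l}a.
\newblock Estimation of moments of sums of independent real random variables.
\newblock {\em Annals of Probability}, 25(3):1502--1513, 1997.

\bibitem{Mau}
A.~Maurer.
\newblock A chain rule for the expected suprema of Gaussian processes.
\newblock {\em Theoretical Computer Science}, 650:109--122, 2016.

\bibitem{Pan}
D.~Panchenko.
\newblock Symmetrization approach to concentration inequalities for empirical processes.
\newblock {\em Annals of Probability}, 31(4):2068--2081, 2003.

\bibitem{Ver}
R.~Vershynin.
\newblock {\em High-dimensional probability: An introduction with applications in data science}.
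\newblock Cambridge University Press, 2018.

\bibitem{Vil}
C.~Villani.
\newblock {\em Topics in optimal transportation}.
\newblock American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
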